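\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cqfd}{\hfill$\diamondsuit$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof#1:} }
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{Rem}{\begin{rem}\rm}{\end{rem}}

\title{\bf How many rates has the bandit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary sequence of steps, we determine when the two-armed bandit algorithm can fail and which deterministic rates it can follow toward either of its limits. Any finite number of rates may coexist. There are also decreasing steps of order $1/n$ for which the algorithm never fails and has no deterministic rate at all.
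\end{abstract}

\noindent{\em AMS classification:} 62L20, secondary 60J80, 60G42, 68T05.

\section*{Introduction}

The two-armed bandit algorithm, or Linear Reward-Inaction scheme, is a stochastic approximation procedure with two equilibria, a {\em target} and a {\em trap}, at both of which the noise vanishes. Lamberton, Pag\`es and Tarr\`es~\cite{LPT} showed that the choice of steps decides whether it can end in the trap. Lamberton and Pag\`es~\cite{LP} then found that two different rates of convergence to the target may coexist. Their classification covers the steps $C/(C+n)$ completely, but for general steps it relies on regularity assumptions. The purpose of this paper is to give a classification that needs none.

Two traders $A$ and $B$ share a fund, and $X_n$ is the share of $A$ at time $n$. Each day one of them is evaluated, with probability equal to his share. If he has done well, he takes over a fraction of the other's share:
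\begin{equation}\label{algo}
X_n=X_{n-1}+\g_n\Big(\ind_{\{U_n\le X_{n-1}\}\cap A_n}(1-X_{n-1})-\ind_{\{U_n>X_{n-1}\}\cap B_n}X_{n-1}\Big).
\end{equation}
Here $X_0=x\in(0,1)$, the $U_n$ are uniform on $[0,1]$, and the events $A_n$, $B_n$ have probabilities $p_A$, $p_B$ with $0<p_B<p_A<1$. The steps satisfy $\g_n\in[0,1)$ and $\G_n=\g_1+\dots+\g_n\to\infty$. We write $\pi=p_A-p_B$. The sequence converges a.s.\ to the target $1$ or to the trap $0$, and the algorithm is {\em fallible} if $\P_x(X_\infty=0)>0$. We call a deterministic positive sequence $r_n\to0$ a {\em rate at} $x^*\in\{0,1\}$ if, with positive probability, $|X_n-x^*|/r_n$ has a limit in $(0,\infty)$. On that event we say that the algorithm {\em follows} $r$. Two rates are identified when their ratio has a limit in $(0,\infty)$.

Let $\delta_n=1/\g_{n+1}-1/\g_n$. By~\cite{LPT}, the algorithm is fallible if $\sum_n\prod_{k\le n}(1-p_B\g_k)<\infty$ and infallible if $\g_n=O(\G_ne^{-p_B\G_n})$. In~\cite{LP}, fallibility is characterized when $\liminf\delta_n>-\pi$. The {\em slow} rate $e^{-\pi\G_n}$ is shown there to occur if $\sum\g_n^2e^{\pi\G_n}<\infty$, with a converse when $\g_ne^{\pi\G_n}$ is bounded. It is also shown that, for square summable steps, this rate and the {\em fast} rate $e^{-p_A\G_n}$ account for almost all paths tending to $1$ if $\liminf\delta_n>\pi$ or $\sum\g_n(\delta_n-\pi)^+<\infty$. To our knowledge these are still the sharpest results on~(\ref{algo}) with i.i.d.\ payoffs. Later work deals with deterministic ergodic payoffs~\cite{TV}, with sufficient conditions for a wider class of learning rules~\cite{OR}, and with penalized variants~\cite{LP2,GPS}.

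We prove the following.
\begin{itemize}
\item For every step sequence, fallibility is equivalent to a series condition (Theorem~\ref{trap}). For square summable steps it reads: for some sequence $s_n\in[0,1]$,
\[
\sum_n(\g_n+s_n^2)\exp\Big(-\sum_{k\le n}\g_k(p_As_k-\pi)\Big)<\infty .
\]
Unlike the earlier criteria, this one really depends on $p_A$.
\item For every step sequence, all the rates at $0$ and at $1$ are given by an explicit formula (Theorem~\ref{rates}). In particular, the slow rate occurs if and only if
\[
\sum_n\g_n\min(1,\g_ne^{\pi\G_n})<\infty .
\]
For any $p_A>p_B$ and any $J\ge1$, there are infallible steps with exactly $J+1$ rates.
\item For square summable steps, the algorithm a.s.\ follows one of its rates if and only if a certain deterministic set is Lebesgue negligible (Theorem~\ref{exhaust}).
\item For such steps the slow/fast alternative holds as soon as $\liminf\delta_n>\pi$ {\em or} $\limsup\delta_n<p_A$. Both thresholds are sharp: there are infallible steps with $\delta_n\in\{\pi,p_A\}$ and no rate at all (Corollary~\ref{regular}).
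\end{itemize}

The method is to compare the algorithm, near an equilibrium, with a continuous-state branching process in a varying environment, and several ideas come from that theory. Norming by inverse iterates of a generating function, and the associated exponential martingale, are due to Seneta~\cite{Se} and Heyde~\cite{He}. Regular and irregular points were introduced by Schuh and Barbour~\cite{SB}. Galton--Watson processes in varying environments with several rates of growth were found by MacPhee and Schuh~\cite{MS} and D'Souza~\cite{DS}. The description of their rates through truncated means, in~\cite{DS} and Iyer~\cite{Iy}, is the closest analogue of Theorem~\ref{rates}. Sidorova~\cite{Si} used a Laplace transform recursion for the time-dependent P\'olya urn, which is the case $p_A=p_B=1$. These results do not apply to~(\ref{algo}), which lacks the branching property. We replace that property by a total variation estimate whose error is summable whatever the steps (Lemma~\ref{onestep}).

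Section~\ref{one} sets up this comparison. Section~\ref{two} deals with the trap and Section~\ref{three} with the rates. Section~\ref{four} works out a family of steps which contains $C/n$ and displays the new phenomena.

\bigskip
\noindent{\sc Notations:} $\bullet$ $a_n\sim b_n$ means $a_n/b_n\to1$, and $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from $0$ and $\infty$. The positive constants $c$ and $K$ may change from line to line.

\noindent $\bullet$ For a signed measure, $\|\nu\|=\sup_{|f|\le1}|\nu(f)|$. Lebesgue measure is denoted by $\Leb$.

\noindent $\bullet$ References to statements of~\cite{LP} use the numbering of the arXiv version.

\section{Preliminary results}\label{one}

We take $(U_n)$, $(\ind_{A_n})$ and $(\ind_{B_n})$ to be three independent i.i.d.\ sequences. The independence of $A_n$ and $B_n$ does not affect the law of $(X_n)$, since only one trader is evaluated each day. The process $(X_n)$ is a bounded submartingale whose compensator has increments $\pi\g_nX_{n-1}(1-X_{n-1})$. Hence it converges, these increments are summable, and $X_\infty\in\{0,1\}$ a.s.

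We treat both equilibria together. Fix $x^*\in\{0,1\}$ and set $Z_n=|X_n-x^*|\in(0,1)$ and
\[
(a,b,\beta_n)=(p_A,p_B,\ind_{B_n})\ \mbox{ if }x^*=0,\qquad (a,b,\beta_n)=(p_B,p_A,\ind_{A_n})\ \mbox{ if }x^*=1 .
\]
Up to a null set, $\{X_\infty=x^*\}$ is the event
\[
E=\Big\{\sum_n\g_nZ_{n-1}<\infty\Big\}.
\]
We work in one of two settings.
\begin{itemize}
\item {\em Annealed:} we assume $\sum\g_n^2<\infty$, and put $b_n=b$ and $\sigma=1$.
\item {\em Quenched:} the steps are arbitrary, we condition on the whole sequence $(\beta_n)$, and put $b_n=\beta_n$ and $\sigma=0$.
\end{itemize}
In both, $(Z_n)$ is a Markov chain. Given $Z_{n-1}=z$, it moves to $z+\g_n(1-z)$ with probability $az$, moves to $(1-\g_n)z$ with probability $b_n(1-z)$, and otherwise stays at $z$. We write $\P$ for its law and $\P_{m,z}$ for its law when started from $z$ at time $m$. We set
\[
D_m=\sum_{n>m}\g_nZ_{n-1},\qquad t_m=\sigma\sum_{n>m}\g_n^2 .
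\]

Everything will be expressed through the functions
\[
F_n(u)=(1-b_n\g_n)u+a(1-e^{-\g_nu}),
\]
which are increasing diffeomorphisms of $(0,\infty)$. For $\la>0$, define $u_n=u_n(\la)$ by
\begin{equation}\label{rec}
u_0=\la,\qquad F_n(u_n)=u_{n-1},
\end{equation}
and let
\[
\cL=\Big\{\la>0:\ \sum_n\frac{\g_n}{u_{n-1}(\la)}<\infty\Big\}.
\]
Put $\varphi(y)=(1-e^{-y})/y$ and $\varphi(0)=1$. With $y_n=\g_nu_n$, the recursion reads
\begin{equation}\label{gn}
g_n:=\frac{u_{n-1}}{u_n}=1-b_n\g_n+a\g_n\varphi(y_n).
\end{equation}
We have $\varphi'<0$ on $[0,\infty)$ and
\[
\max\Big(1-\frac y2,\frac1{1+y}\Big)\le\varphi(y)\le\min\Big(1,\frac1y\Big).
\]
Moreover, for each $R>1$ there is $c>0$ such that $\varphi(y)-\varphi(Ry)\ge c\min(y,1/y)$ for all $y$, as one sees by expanding at $0$ and at $\infty$.

For $\la<\la'$, write $R_n=u_n(\la')/u_n(\la)$, $y_n=\g_nu_n(\la)$ and $y_n'=\g_nu_n(\la')$. Since $g_n\le2$, (\ref{gn}) gives
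\begin{equation}\label{ratio}
\frac{R_n}{R_{n-1}}-1\ \ge\ \frac a2\,\g_n\big(\varphi(y_n)-\varphi(y'_n)\big)\ \ge\ 0 .
\end{equation}
So $R_n$ is nondecreasing, and we call $\la$ and $\la'$ {\em equivalent} if its limit is finite. The equivalence classes are intervals. A class with more than one point is called {\em regular}, as are its elements. The other points are {\em irregular}. There are at most countably many regular classes.

For a set $S$ of positive integers, let
\begin{equation}\label{rS}
r^S_n=\exp\Big(-b\,\G_n+a\sum_{k\le n,\ k\notin S}\g_k\Big).
\end{equation}
We say that $S$ is {\em admissible} if
\begin{equation}\label{adm}
\sum_{n\in S}r^S_n+\sum_{n\notin S}\frac{\g_n^2}{r^S_n}<\infty .
\end{equation}
In the annealed setting, put $q_n=1-b\g_n+a\g_n\ind_{\{n\notin S\}}\in[1-b,2]$ and $\rho_n=q_1\cdots q_n$. Then $\rho_n/r_n^S$ has a limit in $(0,\infty)$. Furthermore,
\[
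F_k(u)\le q_ku+\ind_{\{k\in S\}},\qquad \frac1{F_k(u)}\le\frac1{q_ku}+\frac{a\g_k^2}{q_k^2}\ind_{\{k\notin S\}} .
\]
Only the second inequality for $k\notin S$ needs a word. With $y=\g_ku$ and $w=a\g_ky/(1+y)$, we have $F_k(u)\ge(q_k-w)u$ and $q_k-w\ge q_k/(1+y)$, which gives it. Summing, we obtain for $m\le n$
\begin{align}
u_n\rho_n&\ge u_m\rho_m-\sum_{k>m,\ k\in S}\rho_{k-1},\label{low}\\
\frac1{u_n\rho_n}&\ge\frac1{u_m\rho_m}-\frac1{1-b}\sum_{k>m,\ k\notin S}\frac{\g_k^2}{\rho_k}.\label{up}
\end{align}

\begin{Lem}\label{det}
$(a)$ The set $\cL$ is a union of classes. It is empty or a half-line, and $u_n(\la)\to\infty$ for $\la\in\cL$. Every regular $\la$ satisfies
\begin{equation}\label{sum}
\sum_n\min(\g_n^2u_n,1/u_n)<\infty .
\end{equation}
In the annealed setting, the following also hold.

\noindent$(b)$ If $\sum_{n\in S}1/u_n+\sum_{n\notin S}\g_n^2u_n<\infty$, then $S$ is admissible and $u_nr_n^S$ has a limit in $(0,\infty)$. Under~(\ref{sum}), this applies to $S=\{n:y_n>1\}$.

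\noindent$(c)$ If $S$ is admissible, the $\la$ for which $u_n(\la)r_n^S$ has a limit in $(0,\infty)$ form a regular class, and this limit takes arbitrarily small and arbitrarily large values on the class.

\noindent$(d)$ If $x^*=1$, then $\cL=(0,\infty)$. If $x^*=0$, then $\cL=\{\la:u_n(\la)\not\to0\}$.
\end{Lem}

\pf{} $(a)$ The claims on the shape of $\cL$ are clear. By~(\ref{gn}), $|1/u_n-1/u_{n-1}|\le\g_n/u_{n-1}$. So $1/u_n$ converges for $\la\in\cL$, and its limit is $0$ because $\G_n\to\infty$. If $\la<\la'$ are equivalent, then~(\ref{ratio}) and $y_n'\ge R_0y_n$ give $\sum\g_n\min(y_n,1/y_n)<\infty$. This is~(\ref{sum}) for $\la$, and it implies~(\ref{sum}) for $\la'$ since $R_n$ is bounded.

$(b)$ We have $|g_n-q_n|\le1/u_n$ on $S$ and $|g_n-q_n|\le\g_n^2u_n$ off $S$, and $g_n,q_n\ge1-b$. Hence $u_n\rho_n=\la\prod_{k\le n}q_k/g_k$ converges in $(0,\infty)$. Admissibility follows.

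$(c)$ Given $\theta>0$, take $m$ so large that the terms subtracted in~(\ref{low}) and~(\ref{up}) are at most $\theta/2$ and $1/(2\theta)$ respectively. Choose $\la$ with $u_m(\la)\rho_m=\theta$. Then $u_n\rho_n\in[\theta/2,2\theta]$ for all $n\ge m$, so $(b)$ applies and $u_n\rho_n$ has a limit in that interval. Since $\theta$ is arbitrary and the ratios $R_n$ are monotone, the claim follows.

$(d)$ If $x^*=1$, then $g_n\le1-\pi\g_n$, so $\pi\g_n/u_{n-1}\le1/u_{n-1}-1/u_n$, which is summable. If $x^*=0$, then $g_n\ge1+\pi\g_n-\g_n^2u_n/2$ and $u_n\le u_{n-1}/(1-b)$, so
\[
\pi\sum_{k\le n}\frac{\g_k}{u_{k-1}}\le\frac1{u_n}+\frac1{2(1-b)}\sum_k\g_k^2 .
\]
Thus $u_n\not\to0$ implies $\la\in\cL$. The converse is part of $(a)$.\cqfd

We now connect~(\ref{rec}) with the algorithm. For $z>0$, let $\mu_{n,z}$ be the probability measure on $[0,\infty]$ defined by
\[
\mu_{n,z}\big((\la,\infty]\big)=e^{-zu_n(\la)} .
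\]
It is the image under $u_n^{-1}$ of the exponential law $\nu_z$ with parameter $z$. In particular it is equivalent to Lebesgue measure. If $N$ is a Poisson variable with mean $az$ and $\widetilde Z=(1-b_n\g_n)z+\g_nN$, then $\E\,e^{-u\widetilde Z}=e^{-zF_n(u)}$. Hence
\begin{equation}\label{exact}
\E\,\mu_{n,\widetilde Z}=\mu_{n-1,z}.
\end{equation}
The transitions $z\mapsto\widetilde Z$ define the branching process mentioned in the introduction. The algorithm satisfies~(\ref{exact}) approximately.

\begin{Lem}\label{onestep}
For all $z\in(0,1)$ and $n\ge1$,
\[
\big\|\E_{n-1,z}\,\mu_{n,Z_n}-\mu_{n-1,z}\big\|\le8\g_nz+8\sigma\g_n^2 .
\]
\end{Lem}

\pf{} Write $\g=\g_n$. By~(\ref{exact}) it suffices to bound $\|\E\,\nu_{Z_n}-\E\,\nu_{\widetilde Z}\|$. For $y\le y'$, the densities of $\nu_y$ and $\nu_{y'}$ both exceed $ye^{-y'u}$, so
\begin{equation}\label{tv}
\|\nu_y-\nu_{y'}\|\le2(1-y/y').
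\end{equation}
Take Bernoulli variables $I\le O$ with means $az$ and $z$. Couple $N$ monotonically with $I$, so that $\E|N-I|=2(e^{-az}-1+az)\le z^2$. Let $\beta$ be a Bernoulli variable with mean $b_n$, independent of $(I,O,N)$. We may write $Z_n=z+\g(1-z)I-\g z\beta(1-O)$. Set $Z'=(1-\g\beta)z+\g N$. Then
\[
|Z_n-Z'|\le\g|N-I|+\g zO,\qquad \min(Z_n,Z')\ge(1-\g)z .
\]
If $\g\le1/2$, (\ref{tv}) gives $\E\|\nu_{Z_n}-\nu_{Z'}\|\le4\,\E|Z_n-Z'|/z\le8\g z$. If $\g>1/2$, the same quantity is at most $2\P(Z_n\ne Z')\le4z\le8\g z$.

In the quenched setting $Z'=\widetilde Z$ and the proof is complete. In the annealed setting, $Z'-\widetilde Z=-\g z(\beta-b)$ is centred given $N$, and $\int_0^\infty|\partial_y^2(ye^{-yu})|\,du\le4/y^2$. For $\g\le1/2$, Taylor's formula gives
\[
\|\E\,\nu_{Z'}-\E\,\nu_{\widetilde Z}\|\le\frac12\,\g^2z^2\,b(1-b)\,\frac{16}{z^2}\le2\g^2 .
\]
For $\g>1/2$ we use the trivial bound $2\le8\g^2$.\cqfd

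The next proposition attaches a class to almost every path in $E$.

\begin{Pro}\label{class}
In both settings there is, a.s.\ on $E$, a random class $\cC$ such that
\begin{itemize}
\item $u_n(\la)Z_n\to0$ if $\la$ lies below $\cC$, and $u_n(\la)Z_n\to\infty$ if $\la$ lies above $\cC$;
\item if $\cC$ is regular, $u_n(\la)Z_n$ has a limit in $(0,\infty)$ for every $\la\in\cC$.
\end{itemize}
If $H$ is a Borel union of classes and $\Leb(H\cap\cL)=0$, then $\P(E\cap\{\cC\subset H\})=0$.
\end{Pro}

\pf{} Write $\mu_n=\mu_{n,Z_n}$ and let $|f|\le1$. By Lemma~\ref{onestep}, $\mu_n(f)$ is the sum of a martingale and a predictable process whose $n$-th increment is at most $8\g_nZ_{n-1}+8\sigma\g_n^2$ in absolute value. Start the chain at $(m,z)$ and let
\[
\tau_L=\inf\Big\{n\ge m:\sum_{k=m+1}^{n+1}\g_kZ_{k-1}>L\Big\}.
\]
This is a stopping time, and $\{\tau_L=\infty\}=\{D_m\le L\}$. Up to $\tau_L$ the predictable part has variation at most $8\min(L,D_m)+8t_m$. So the stopped martingale is bounded, and $\mu_n(f)$ converges a.s.\ on $E$.

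Take $f=\ind_{(\la,\infty]}$. A.s.\ on $E$, the limit $W(\la)=\lim u_n(\la)Z_n$ exists in $[0,\infty]$ for every rational $\la>0$. Therefore $\mu_n$ converges weakly to a probability measure $\mu_\infty$ on $[0,\infty]$. Set $\mu_\infty=0$ off $E$. For continuous $f$, stop at $\tau_1$ and note that $\P_{m,z}(\tau_1<\infty)\le\E_{m,z}\min(1,D_m)$. This gives
\begin{equation}\label{multi}
\big\|\E_{m,z}\,\mu_\infty-\mu_{m,z}\big\|\le\eta_m(z):=10\,\E_{m,z}\min(1,D_m)+8t_m .
\end{equation}

We claim that $\eta_m(Z_m)\to0$ a.s.\ on $E$. Indeed, for $k\le m$,
\[
\E_{m,Z_m}\min(1,D_m)\le\E\big(\min(1,D_k)\mid Z_0,\dots,Z_m\big).
\]
The right-hand side tends to $\min(1,D_k)$ as $m\to\infty$, and $D_k\to0$ on $E$. Now let $H_0\subset[0,\infty]$ be a Lebesgue null Borel set. By~(\ref{multi}), $\E(\mu_\infty(H_0)\mid Z_0,\dots,Z_m)\le\eta_m(Z_m)$. Letting $m\to\infty$, we get
\begin{equation}\label{null}
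\mu_\infty(H_0)=0\quad\mbox{a.s.}
\end{equation}
In particular, a.s., $\mu_\infty$ charges neither $0$, nor $\infty$, nor the rationals, nor the endpoints of the regular classes. There are two cases.

If $0<W(\la_0)<\infty$ for some rational $\la_0$, let $\cC$ be the class of $\la_0$. The two listed properties follow from the monotonicity of the ratios $R_n$. The measure $\mu_\infty$ is then carried by the closure of $\cC$. Hence $\cC$ is regular and $\mu_\infty(\cC)=1$.

Otherwise $W$ takes only the values $0$ and $\infty$, so $\mu_\infty$ is the Dirac mass at some $\Lambda\in(0,\infty)$. Then $u_n(\la)Z_n$ tends to $0$ for $\la<\Lambda$ and to $\infty$ for $\la>\Lambda$. No class can contain points on both sides of $\Lambda$, and $\Lambda$ is not an endpoint of a regular class. So $\Lambda$ is irregular, and we set $\cC=\{\Lambda\}$.

In both cases $\mu_\infty(H)=\ind_{\{\cC\subset H\}}$ on $E$, for every Borel union of classes $H$. Finally, on $E$, any $\la$ with $\liminf u_n(\la)Z_n>0$ belongs to $\cL$. Hence
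\begin{equation}\label{inL}
\cL\ne\emptyset\quad\mbox{and}\quad\cC\subset\cL\cup\{\inf\cL\}\qquad\mbox{a.s.\ on }E .
\end{equation}
The last assertion follows from~(\ref{null}) and~(\ref{inL}).\cqfd

To obtain events of positive probability, we need to keep the chain near $0$.

\begin{Lem}\label{stay}
Let $\la\in\cL$, $L>0$ and $\ell_m=\sum_{n>m}\g_n/u_{n-1}(\la)$. In both settings,
\[
\P_{m,z}(D_m>L\ell_m)\le\frac{1-e^{-zu_m(\la)}+8L\ell_m+8t_m}{1-e^{-L}} .
\]
\end{Lem}

\pf{} Let $\tau=\inf\{n\ge m:u_nZ_n>L\}$. For $m<n\le\tau$ we have $Z_{n-1}\le L/u_{n-1}$. Apply Lemma~\ref{onestep} to $\mu_n([0,\la])=1-e^{-u_nZ_n}$, stopped at $\tau$. It shows that $(1-e^{-L})\P_{m,z}(\tau<\infty)$ is at most the numerator. On $\{\tau=\infty\}$ we have $D_m\le L\ell_m$.\cqfd

\begin{Pro}\label{positive}
In the annealed setting, let $H$ be a Borel union of classes. Then
\[
\P(E\cap\{\cC\subset H\})>0\quad\Longleftrightarrow\quad\Leb(H\cap\cL)>0 .
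\]
\end{Pro}

\pf{} One implication is in Proposition~\ref{class}. For the other, choose $\la_1>\inf\cL$ such that $H'=H\cap[\la_1,\infty)$ has positive measure, and let $\kappa=\mu_{0,1}(H')>0$. We look for a state that the algorithm can reach and from which~(\ref{multi}) forces $\mu_\infty$ to charge $H'$.

Iterating~(\ref{exact}), we see that $\kappa$ is an average of values $\mu_{m,z}(H')$ over points $z\ge\prod_{k\le m}(1-b\g_k)$. So there is $z_m\ge\prod_{k\le m}(1-b\g_k)$ with $\mu_{m,z_m}(H')\ge\kappa$. Since $\mu_{m,z}(H')\le e^{-zu_m(\la_1)}$, we have
\[
z_mu_m(\la_1)\le\log(1/\kappa).
\]
In particular $z_m\to0$.

For $0\le j\le m$, the value $w_j=Z_0\prod_{j<k\le m}(1-\g_k)$ is taken by $Z_m$ with positive probability: let the chain stand still until time $j$, and then decrease at every step. For large $m$, let $j_m$ be the least $j$ with $w_j\ge z_m$, and put $z_m'=w_{j_m}$. For fixed $j$ we have $w_j/z_m\to0$ as $m\to\infty$, because $b<1$ and $\G_m\to\infty$. Hence $j_m\to\infty$, and
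\[
1\le z_m'/z_m\le(1-\g_{j_m})^{-1}\to1 .
\]
By~(\ref{tv}), $\mu_{m,z_m'}(H')\ge\kappa-o(1)$.

Given $\varepsilon>0$, there is $\la_0\in\cL$ with $\lim u_m(\la_0)/u_m(\la_1)\le\varepsilon$. If $\la_1$ is irregular, any $\la_0\in(\inf\cL,\la_1)$ will do. If it is regular, use Lemma~\ref{det}$(a)$--$(c)$. Lemma~\ref{stay}, with $\la_0$ and $L=1$, now gives
\[
\limsup_m\E_{m,z_m'}\min(1,D_m)\le2\varepsilon\log(1/\kappa).
\]
So $\eta_m(z_m')\to0$. By~(\ref{multi}), $\E_{m,z'_m}\mu_\infty(H')>0$ for large $m$, and the Markov property concludes the proof.\cqfd

\section{Convergence to the trap}\label{two}

In this section $x^*=0$. The following criterion requires no assumption on the steps, and it does not depend on the starting point $x\in(0,1)$.

\begin{Thm}\label{trap}
$(a)$ Consider the event that there exists a sequence $s_n\in[0,1]$, possibly depending on $(\ind_{B_k})_{k\ge1}$, such that
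\begin{equation}\label{crit}
\sum_{n\ge1}(\g_n+s_n^2)\prod_{k<n}\Big(1-\g_k\ind_{B_k}+p_A\g_k(1-s_k)\Big)<\infty .
\end{equation}
This event has probability $1$ if the algorithm is fallible, and $0$ otherwise.

\noindent$(b)$ If $\sum\g_n^2<\infty$, the following are equivalent:
\begin{enumerate}
\item the algorithm is fallible;
\item for some deterministic sequence $s_n\in[0,1]$,
\[
\sum_n(\g_n+s_n^2)\exp\Big(-\sum_{k\le n}\g_k(p_As_k-\pi)\Big)<\infty;
\]
\item for some $\la>0$, the sequence given by $u_0=\la$ and $u_{n-1}=(1-p_B\g_n)u_n+p_A(1-e^{-\g_nu_n})$ does not tend to $0$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Think of $s_n$ as the proportion by which the chance of rewarding $A$ at time $n$ is reduced. The product in~(\ref{crit}) is then the size of $X_{n-1}$, and $s_n^2X_{n-1}$ is the order of the entropy cost of this reduction. The choice $s_n\equiv1$, in which $A$ is never rewarded, gives the series of~\cite[Proposition~3]{LP}. Section~\ref{four} shows that other choices are needed in general.
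\end{Rem}

\pf{ of Theorem~\ref{trap}} We first show that, in both settings,
\begin{equation}\label{EL}
\P(E)>0\quad\Longleftrightarrow\quad\cL\ne\emptyset .
\end{equation}
The direct implication is~(\ref{inL}). Conversely, let $\la\in\cL$. With positive probability, $B$ is evaluated at all times $k\le m$ and is rewarded whenever $b_k>0$. Then $Z_m\le\prod_{k\le m}(1-b_k\g_k)\le\la/u_m(\la)$, by~(\ref{gn}). From such a state, the bound of Lemma~\ref{stay} with $L=2\la$ is at most $(1-e^{-\la}+o(1))/(1-e^{-2\la})$. This is less than $1$ for large $m$, which proves~(\ref{EL}).

Next, let $h(s)=s+(1-s)\log(1-s)$, with $h(1)=1$, so that $s^2/2\le h(s)\le s^2$ on $[0,1]$. By concavity, $1-e^{-y}\le(1-s)y+h(s)$, with equality when $s=1-e^{-y}$. Given $(s_n)$, put
\[
P_n=\prod_{k\le n}\big(1-b_k\g_k+a\g_k(1-s_k)\big).
\]
Then $u_{k-1}P_{k-1}\le u_kP_k+ah(s_k)P_{k-1}$, and therefore
\begin{equation}\label{dual}
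\la\le u_nP_n+a\sum_{k\le n}h(s_k)P_{k-1},
\end{equation}
with equality if $s_k=1-e^{-\g_ku_k}$ for all $k$.

Suppose that $\sum(\g_n+s_n^2)P_{n-1}<\infty$, and take $\la=1+\sum s_n^2P_{n-1}$. Then~(\ref{dual}) gives $1/u_n\le P_n$, so $\la\in\cL$. Conversely, let $\la\in\cL$ and choose $(s_n)$ so that~(\ref{dual}) is an equality. Then $P_n\le\la/u_n$ and $\sum s_n^2P_{n-1}\le2\la/a$. Thus
\begin{equation}\label{Ls}
\cL\ne\emptyset\quad\Longleftrightarrow\quad\sum_n(\g_n+s_n^2)P_{n-1}<\infty\ \mbox{ for some }(s_n).
\end{equation}

In the quenched setting, the event in $(a)$ is therefore $\{\cL\ne\emptyset\}$. It is measurable, being the union of the events $\{k\in\cL\}$ over the integers $k\ge1$. All the factors in~(\ref{crit}) are positive, so it is a tail event of $(\ind_{B_k})$. Kolmogorov's zero-one law and~(\ref{EL}) give $(a)$.

In the annealed setting, $P_{n-1}\asymp\exp(-\sum_{k\le n}\g_k(p_As_k-\pi))$. So $(b)$ follows from~(\ref{EL}), (\ref{Ls}) and Lemma~\ref{det}$(d)$.\cqfd

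\section{Convergence to the target}\label{three}

Our main interest here is the case $x^*=1$, where $(a,b)=(p_B,p_A)$. The two theorems are stated for both equilibria, since the proofs are the same. Recall the definitions~(\ref{rS}) and~(\ref{adm}).

\begin{Thm}\label{rates}
Let $x^*\in\{0,1\}$ and $x\in(0,1)$.

\noindent$(a)$ If $\sum\g_n^2=\infty$, there is no rate at $x^*$.

\noindent$(b)$ If $\sum\g_n^2<\infty$, a positive sequence $r_n\to0$ is a rate at $x^*$ if and only if $r_n\sim c\,r_n^S$ for some $c>0$ and some admissible set $S$.
\end{Thm}

\begin{Rem}
The set $S$ consists of the times at which the step is large compared with the share of the vanishing trader. Roughly speaking, he is no longer rewarded at these times, and he is rewarded at the mean frequency at the others. The fast and slow rates correspond to the two extreme choices of $S$.
\end{Rem}

\begin{Cor}\label{slowfast}
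For any sequence of steps:

\noindent$(a)$ $e^{-\pi\G_n}$ is a rate at $1$ if and only if $\sum_n\g_n\min(1,\g_ne^{\pi\G_n})<\infty$;

\noindent$(b)$ $e^{-p_A\G_n}$ is a rate at $1$ if and only if $\sum_n\g_n^2<\infty$ and $\sum_n\min(\g_n,e^{-p_A\G_n})<\infty$.
\end{Cor}

Part $(a)$ closes the gap between the two halves of~\cite[Proposition~5]{LP}.

\pf{ of Theorem~\ref{rates}} We start with an observation that holds in both settings. Suppose that $r_n\to0$ and that the event $G=\{Z_n/r_n\mbox{ has a limit in }(0,\infty)\}$ has positive probability. Up to a null set, $G\subset E$. For two paths in $G$, the ratio of the values of $Z_n$ has a limit in $(0,\infty)$. By Proposition~\ref{class}, they have the same class $\cC$. This class has positive probability, so it is not a single point. Therefore
\begin{equation}\label{obs}
u_n(\la)\,r_n\ \mbox{ has a limit in $(0,\infty)$ for some regular }\la .
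\end{equation}

$(b)$ Necessity follows from~(\ref{obs}) and Lemma~\ref{det}$(a)$,$(b)$. Conversely, let $S$ be admissible with $r_n^S\to0$, and let $H$ be the regular class given by Lemma~\ref{det}$(c)$. On $H$ we have $u_n\to\infty$, so $H\subset\cL$ by Lemma~\ref{det}$(d)$. By Proposition~\ref{positive}, $\cC=H$ with positive probability. On that event $Z_n/r_n^S$ has a limit in $(0,\infty)$.

$(a)$ Let $r$ be a rate. We must show that $\sum\g_n^2<\infty$.

First, $\g_n\to0$. Otherwise there is an infinite set $T$ along which $\g_n\ge\varepsilon>0$ and $r_n/r_{n-1}$ has a limit in $[0,\infty]$. On $G$, $Z_n/Z_{n-1}$ has the same limit along $T$. By the conditional Borel--Cantelli lemma, a.s.\ on $G$ this ratio takes each of the values $1$ and $1-\g_n$ for infinitely many $n\in T$. This is a contradiction.

Now pass to the quenched setting. For a set of sequences $(\beta_n)$ of positive probability, $G$ has positive conditional probability, and so~(\ref{obs}) holds. Fix such a sequence and put
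\[
\hat q_n=1-\g_n\beta_n+a\g_n\ind_{\{\g_n\le r_n\}} .
\]
Since $u_n\asymp1/r_n$, we have $|g_n-\hat q_n|\le K\min(\g_n^2u_n,1/u_n)$, which is summable by Lemma~\ref{det}$(a)$. Also $g_n\to1$, $\hat q_n\to1$ and $g_1\cdots g_n=\la/u_n\sim c\,r_n$. Hence the series
\[
\sum_n\big(\log\hat q_n-\log(r_n/r_{n-1})\big)
\]
converges with positive probability. Its terms are independent, so it converges a.s. The $n$-th term takes two values, with probabilities $b$ and $1-b$, and their difference is $\g_n(1+o(1))$. The terms tend to $0$ a.s., so they are uniformly bounded. By the three series theorem their variances are summable, that is, $\sum\g_n^2<\infty$.\cqfd

\pf{ of Corollary~\ref{slowfast}} $(a)$ The condition implies $\sum\g_n^2<\infty$, and so does the existence of a rate. We have $r^S_n\sim ce^{-\pi\G_n}$ if and only if $\sum_{n\in S}\g_n<\infty$. If such an $S$ is admissible, then $\sum_{n\notin S}\g_n^2e^{\pi\G_n}<\infty$, and the condition follows. Conversely, under the condition, $S=\{n:\g_n>e^{-\pi\G_n}\}$ is admissible and $\sum_{n\in S}\g_n<\infty$.

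$(b)$ The argument is the same, with $\sum_{n\notin S}\g_n<\infty$ and $S=\{n:\g_n>e^{-p_A\G_n}\}$.\cqfd

It remains to decide whether the rates account for almost all paths. For the rest of this section we assume $\sum\g_n^2<\infty$ and use the annealed setting. Let $\cI$ be the set of irregular points of $\cL$. By Lemma~\ref{det}, it is the set of $\la\in\cL$ for which the series~(\ref{sum}) diverges. Let $E^\circ$ be the event that $X_n\to x^*$ without following any rate.

\begin{Thm}\label{exhaust}
The rates at $x^*$ are the sequences $1/u_n(\la)$ with $\la\in\cL$ regular, and
\[
\P_x(E^\circ)>0\quad\Longleftrightarrow\quad\Leb(\cI)>0 .
\]
On $E^\circ$ there is a random variable $\Lambda$, with law equivalent to Lebesgue measure on $\cI$, such that $u_n(\la)Z_n$ tends to $0$ for $\la<\Lambda$ and to $\infty$ for $\la>\Lambda$. If $(Z'_n)$ is an independent run, then $Z_n/Z'_n$ tends to $0$ or to $\infty$ a.s.\ on the event that both runs lie in $E^\circ$.
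\end{Thm}

\pf{} The first claim follows from Theorem~\ref{rates} and Lemma~\ref{det}. By Proposition~\ref{class}, $E^\circ$ is a.s.\ the part of $E$ on which $\cC$ is a single point $\{\Lambda\}$. Every set of irregular points is a union of classes, so Proposition~\ref{positive} gives both the equivalence and the law of $\Lambda$. This law has no atom. Hence two independent runs have $\Lambda\ne\Lambda'$ a.s., and we compare both with $1/u_n(\la)$ for some $\la$ strictly between $\Lambda$ and $\Lambda'$.\cqfd

The next proposition is a practical way to check that $\cI$ is negligible.

\begin{Pro}\label{finite}
Assume $\g_n>0$ for all $n$, and let $N_1,\dots,N_J$ be a partition of the positive integers. Suppose that for each $j$ there is a set $S=S_j$ such that one of the following holds, for $n\in N_j$:
\begin{align*}
(i)&\quad N_j\subset S\quad\mbox{and}\quad\sum_{k>n,\ k\in S}r_k^{S}=O(r_n^{S}/\g_n);\\
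(ii)&\quad N_j\cap S=\emptyset\quad\mbox{and}\quad\sum_{k>n,\ k\notin S}\g_k^2/r_k^{S}=O(\g_n/r_n^{S}).
\end{align*}
Then there are at most $J$ irregular points, so that $\P_x(E^\circ)=0$. Moreover, every rate is of the form $r^{S'}$, where $S'$ is an admissible union of sets $N_j$.
\end{Pro}

\pf{} Call $\la$ {\em $j$-high} if $\sum_{n\in N_j}1/u_n<\infty$, and {\em $j$-low} if $\sum_{n\in N_j}\g_n^2u_n<\infty$.

Under $(i)$, (\ref{low}) gives a constant $K$ such that $u_n\rho_n\ge\rho_m(u_m-K/\g_m)$ for $m\in N_j$ and $n\ge m$. So either $\la$ is $j$-high, or $y_m\le K$ for all $m\in N_j$. Under $(ii)$, (\ref{up}) gives $1/(u_n\rho_n)\ge(1/u_m-K\g_m)/\rho_m$. So either $\la$ is $j$-low, or $y_m\ge1/K$ for all $m\in N_j$. In both cases, a point satisfying~(\ref{sum}) is $j$-high or $j$-low. Together with Lemma~\ref{det}$(b)$ and Theorem~\ref{exhaust}, this proves the last claim.

Now suppose that two points $\la<\la'$ are both neither $j$-high nor $j$-low. Under $(i)$ we have $R_0y_n\le y'_n\le K$ on $N_j$, so $\varphi(y_n)-\varphi(y_n')\ge c\,y_n'$ there. By~(\ref{ratio}),
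\[
\g_n^2u_n(\la)=\frac{\g_ny_n'}{R_n}\le K\Big(\frac1{R_{n-1}}-\frac1{R_n}\Big),\qquad n\in N_j .
\]
Hence $\la$ is $j$-low, a contradiction. Under $(ii)$ we have $y_n\ge1/K$ on $N_j$, so $\varphi(y_n)-\varphi(y_n')\ge c/y_n$ there. By~(\ref{ratio}),
\[
\frac1{u_n(\la')}=\frac{\g_n}{y_nR_n}\le K\Big(\frac1{R_{n-1}}-\frac1{R_n}\Big),\qquad n\in N_j .
\]
Hence $\la'$ is $j$-high, again a contradiction. So, with at most $J$ exceptions, every point is $j$-high or $j$-low for each $j$. Such a point is regular by Lemma~\ref{det}$(b)$,$(c)$.\cqfd

We can now say how far the two-rate picture of~\cite{LP} extends.

\begin{Cor}\label{regular}
Let $\g_n>0$, $\sum\g_n^2<\infty$ and $\delta_n=1/\g_{n+1}-1/\g_n$.

\noindent$(a)$ If $(\delta_n)$ is bounded from below, in particular if the steps are nonincreasing, the only possible rates at $1$ are $e^{-\pi\G_n}$ and $e^{-p_A\G_n}$.

\noindent$(b)$ If $\liminf\delta_n>\pi$ or $\limsup\delta_n<p_A$, then a.s.\ on $\{X_\infty=1\}$ the algorithm follows one of these two rates.

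\noindent$(c)$ There are steps with $\delta_n\in\{\pi,p_A\}$ for all $n$ such that $X_n\to1$ a.s.\ and there is no rate. For two independent runs, $(1-X_n)/(1-X_n')$ then tends a.s.\ to $0$ or to $\infty$.
\end{Cor}

\begin{Rem}
The case $\liminf\delta_n>\pi$ of $(b)$ is~\cite[Proposition~7$(b)$]{LP}. Since $\pi<p_A$, the two cases together cover every sequence for which $\delta_n$ has a limit in $[0,\infty]$.
\end{Rem}

\pf{ of Corollary~\ref{regular}} $(a)$ Let $\la$ be regular. If $\delta_n\ge-K$, then $\g_n/\g_{n-1}\le1+K\g_n$. Also $u_n/u_{n-1}\le1/(1-p_A\g_n)$. Hence $y_n\le y_{n-1}e^{K'\g_n}$ for some $K'>0$.

Consider an upcrossing: $y_m\le1$, $y_n>2$, and $1<y_k\le2$ for $m<k<n$. Then $\sum_{m<k\le n}\g_k\ge(\log2)/K'$, and $1<y_k\le2e^{K'}$ for $m<k\le n$. Each upcrossing therefore contributes at least a fixed amount to~(\ref{sum}), and there are only finitely many. So either $y_n\le2$ eventually or $y_n>1$ eventually. Lemma~\ref{det}$(b)$ applies, with $S$ empty in the first case and $S$ the set of all positive integers in the second.

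$(b)$ We apply Proposition~\ref{finite} with $J=1$. If $\limsup\delta_n<p_A$, let $S$ be the set of all positive integers. Then
\[
\frac{\rho_{k-1}}{\g_{k-1}}-\frac{\rho_k}{\g_k}=(p_A-\delta_{k-1})\rho_{k-1}\ge c\,\rho_{k-1}
\]
for large $k$, and $(i)$ follows by summation. If $\liminf\delta_n>\pi$, let $S$ be empty. Then
\[
\frac{\g_{k-1}}{\rho_{k-1}}-\frac{\g_k}{\rho_k}=(\delta_{k-1}-\pi)\frac{\g_{k-1}\g_k}{\rho_k}\ge c\,\frac{\g_k^2}{\rho_k}
\]
for large $k$, and $(ii)$ follows.

$(c)$ If $\delta_n=\pi$ from some time on, then $\g_n\asymp1/n\asymp e^{-\pi\G_n}$, and the series in Corollary~\ref{slowfast}$(a)$ diverges. If $\delta_n=p_A$ from some time on, then $\g_n\asymp1/n\asymp e^{-p_A\G_n}$, and $\sum\min(\g_n,e^{-p_A\G_n})$ diverges. Start from $\g_1=1/2$ and let $\delta_n$ equal $\pi$ and $p_A$ on alternate blocks. End each block once it has contributed at least $1$ to the corresponding series. Then $\g_n\asymp1/n$ and both series diverge. By $(a)$ and Corollary~\ref{slowfast}, there is no rate at $1$.

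By~\cite[Proposition~3$(b)$]{LP}, nonincreasing square summable steps are fallible if and only if $\sum_n\prod_{k\le n}(1-p_B\g_k)<\infty$. Here $\sum e^{-p_B\G_n}\ge\sum e^{-p_A\G_n}=\infty$, so the algorithm is infallible. The last claim follows from Theorem~\ref{exhaust}.\cqfd

\section{A parametric guide to steps with several scales}\label{four}

Fix $J\ge1$, exponents $1=\alpha_1>\alpha_2>\dots>\alpha_J>0$ and weights $c_1,\dots,c_J>0$, with sum $C$. For $2\le j\le J$, let
\[
N_j=\{J\lfloor m^{1/\alpha_j}\rfloor+j:\ m\ge1\},
\]
and take the step $c_j/(\alpha_jm)$ at the $m$-th point of $N_j$. On the set $N_1$ of all remaining integers, take $\g_n=c_1/n$. Finitely many steps are modified, if necessary, so that all lie in $(0,1)$. Then $\sum\g_n^2<\infty$, $\g_n\asymp n^{-\alpha_j}$ on $N_j$, and
\[
\sum_{k\le n,\ k\in N_j}\g_k=c_j\log n+\mbox{const}+o(1).
\]
Put $\alpha_0=\infty$, $\alpha_{J+1}=0$ and
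\[
\kappa_i=bC-a(c_1+\dots+c_i),\qquad0\le i\le J .
\]

\begin{Pro}\label{family}
The rates at $x^*$ are the sequences $n^{-\kappa_i}$ for which $\alpha_{i+1}<\kappa_i<\alpha_i$. A.s.\ on $\{X_\infty=x^*\}$, the algorithm follows one of them. It is fallible if and only if
\[
p_BC-p_A(c_1+\dots+c_i)>\alpha_{i+1}\quad\mbox{for some }\ 0\le i<J .
\]
\end{Pro}

\pf{} The series $\sum_{k\in N_l}k^{-\nu}$ converges if and only if $\nu>\alpha_l$, and its tail beyond $n$ is then $O(n^{\alpha_l-\nu})$. We use this to check the hypothesis of Proposition~\ref{finite}.

If $\kappa_{j-1}>\alpha_j$, take $S_j=\bigcup_{l\ge j}N_l$. Then $r_n^{S_j}\asymp n^{-\kappa_{j-1}}$, and the sum in $(i)$ is $O(n^{\alpha_j-\kappa_{j-1}})$, as required. Otherwise $\kappa_j<\kappa_{j-1}\le\alpha_j$, and we take $S_j=\bigcup_{l>j}N_l$. Then $r_n^{S_j}\asymp n^{-\kappa_j}$, and the sum in $(ii)$ is $O(n^{\kappa_j-\alpha_j})$, as required.

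If $S$ is a union of sets $N_j$, then $r_n^S\sim cn^{-\kappa}$ with $\kappa=bC-a\sum_{j:N_j\not\subset S}c_j$. It is admissible if and only if $\alpha_j<\kappa$ when $N_j\subset S$ and $\alpha_j>\kappa$ otherwise. This forces $S=\bigcup_{l>i}N_l$ for some $i$, and gives the list of rates.

Finally, the algorithm is fallible if and only if it has a rate at $0$. At $x^*=0$ we have $\kappa_J=-\pi C<0$, so a rate requires $\kappa_i>\alpha_{i+1}$ for some $i<J$. Conversely, the least such $i$ satisfies $\kappa_i<\alpha_i$, and so gives a rate.\cqfd

Here are some special cases.
\begin{itemize}
\item {\em One scale.} For $J=1$ we recover the table of~\cite{LP}. The algorithm is fallible if and only if $p_BC>1$. At the target, $n^{-p_AC}$ is a rate if and only if $p_AC>1$, and $n^{-\pi C}$ is a rate if and only if $\pi C<1$.

\item {\em Fallibility depends on $p_A$.} Take $J=2$, $\alpha_2=1/2$, $c_1=2/3$, $c_2=4/3$ and $p_B=1/2$. Although $\sum_n\prod_{k\le n}(1-p_B\g_k)=\infty$, the algorithm is fallible if and only if $p_A<3/4$. When it fails, $X_n\asymp n^{-1+2p_A/3}$, so $\sum X_n=\infty$. Thus Propositions~2 and~3 of~\cite{LP} are false without an assumption on $\delta_n$.

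\item {\em Any number of rates.} Let $p_A>p_B$ and $J\ge1$ be given. Choose $\kappa_0$ with $1<\kappa_0<\min(p_A/\pi,p_A/p_B)$, set $\kappa_J=\pi\kappa_0/p_A$, and choose the intermediate values so that $1>\kappa_1>\dots>\kappa_J$. Put $c_j=(\kappa_{j-1}-\kappa_j)/p_B$, so that $C=\kappa_0/p_A$ and the $\kappa_i$ are the exponents at the target. For $j\ge2$, choose $\alpha_j$ with
\[
\max(\kappa_j,\kappa_{j-1}-\kappa_J)<\alpha_j<\kappa_{j-1}.
\]
Then all the $n^{-\kappa_i}$, $0\le i\le J$, are rates at $1$. The algorithm is infallible, because $p_BC<1$ and, for $1\le i<J$,
\[
p_BC-p_A(c_1+\dots+c_i)\le\kappa_i-\kappa_J<\alpha_{i+1}.
\]
\end{itemize}

The results also settle the critical window around $\g_n=1/(\pi n)$. Let $\g_n=(\pi n+\theta n/\log n)^{-1}$ for large $n$, with $\theta>0$. Neither part of~\cite[Proposition~7]{LP} applies. Here $\delta_n\to\pi$ and $\g_ne^{\pi\G_n}\asymp(\log n)^{-\theta/\pi}$. By Corollaries~\ref{slowfast} and~\ref{regular}, the fast rate holds a.s.\ on $\{X_\infty=1\}$ if $\theta\le\pi$. If $\theta>\pi$, the slow and fast rates both occur, and a.s.\ on $\{X_\infty=1\}$ one of them is followed.

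\end{document}
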